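\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Wei's Nonlocal Eigenvalue Problem]
{A Sharp Stability Criterion for Wei's Nonlocal Eigenvalue Problem in
Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{35B35, 35K57, 35P05, 42A38}

\keywords{Nonlocal eigenvalue problem, Gierer--Meinhardt system, spike,
ground state, trigonometric inequality}

\begin{document}

\begin{abstract}
In 1999, Wei [European J. Appl. Math. 10 (1999), 353--378] studied the
stability of Gierer--Meinhardt spikes through a nonlocal eigenvalue
problem on $\R^N$, with exponents $p$, $r$ and coupling constant
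$\gamma$. His stability theorem requires $r=2$ or $r=p+1$. General
exponents have since been classified only for $N=1$, where the spike
profile is explicit. For every $N\geq2$ and $1<p\leq(N+1)/(N-1)$, we
prove that the problem is stable for all $\gamma>1$ if and only if
$r\geq N(p-1)/2$. This settles the question for quadratic autocatalysis
in two and three dimensions, and for all $p\leq3$ in the plane.
\end{abstract}

\maketitle

\section{Introduction and main result}

The activator--inhibitor model of Gierer and Meinhardt~\cite{GM72} has
steady states that concentrate near isolated points when the activator
diffuses slowly. The stability of the amplitude of such a spike is
governed by a nonlocal eigenvalue problem. The same problem occurs for
the Gray--Scott, Schnakenberg and Sel'kov models and for some
chemotaxis systems~\cite{WW03,WW14}.

Let $p>1$, with $p<(N+2)/(N-2)$ if $N\geq3$, and let $w$ be the unique
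positive radial solution in $H^1(\R^N)$ of
$$
\Delta w-w+w^p=0.
$$
For $r>0$ and $\gamma>0$, the problem reads
\begin{equation}\label{eq:nlep}
L\phi-\gamma(p-1)\frac{\int w^{r-1}\phi}{\int w^r}\,w^p=\lambda\phi,
\quad
L:=\Delta-1+pw^{p-1}.
\end{equation}
Here $\phi\in H^2(\R^N)$ is complex valued and $w^{r-1}\phi$ is
integrable, which is automatic for $r>1$. The derivatives
$\partial_jw$ solve~\eqref{eq:nlep} with $\lambda=0$. We
call~\eqref{eq:nlep} \emph{stable} if their linear combinations are its
only solutions with $\operatorname{Re}\lambda\geq0$. For $\gamma<1$
there is a positive eigenvalue, and for $\gamma=1$ the function $w$ is
a solution with $\lambda=0$. For which exponents is~\eqref{eq:nlep}
stable for every $\gamma>1$?

The operator is not self-adjoint unless $r=p+1$, and the difficulty is
to exclude non-real eigenvalues. In 1999, Wei~\cite{W99} proved
stability for all $\gamma>1$ when
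$$
r=2\ \text{ and }\ p\leq1+\frac4N,
\quad\text{or}\quad
r=p+1;
$$
see also~\cite[Chapter~3]{WW14}. He gave further sufficient conditions
for stability and for instability in 2000~\cite{W00}. In 2001, Wei and
Zhang~\cite{WZ01} used continuation in $r$ from these two cases to
obtain sufficient conditions on $p$, $r$, $\gamma$ and $N$ within the
range $2<r<p+1$.

More is known for $N=1$, where $w$ is a power of the hyperbolic secant.
The exponent $r=(p+3)/2$ was treated by de Groen and
Karadzhov~\cite{GK02} and by Nec and Ward~\cite{NW13}, and the exponent
$r=p$, for a range of $\gamma$, by Wei and Winter~\cite{WW03}. In
November 2026, Chi, Kong and Wei~\cite{CKW26} classified the
one-dimensional problem for all $p,r>1$ and all complex $\gamma$ with
$\operatorname{Re}\gamma\geq0$. In particular, they showed that it is
stable for every $\gamma>1$ exactly when $r\geq(p-1)/2$. Their proof
computes the spectral transforms of the powers of $w$ in terms of the
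gamma function.

For $N\geq2$ there are no such formulae, and we know of no exponent $p$
for which the question had been answered for all $r$. The following
theorem answers it for an explicit interval of exponents $p$ in each
dimension.

\begin{theorem}\label{thm:main}
Let $N\geq2$, $r>0$ and
\begin{equation}\label{eq:range}
1<p\leq\frac{N+1}{N-1}.
\end{equation}
Then~\eqref{eq:nlep} is stable for every $\gamma>1$ if and only if
$$
r\geq\frac{N(p-1)}2.
$$
If $r<N(p-1)/2$, it has a positive eigenvalue for all $\gamma>1$
sufficiently close to $1$.
\end{theorem}

The instability statement is elementary, and the new content is the
stability statement. The interval~\eqref{eq:range} contains the
original exponent $p=2$ of~\cite{GM72} for $N=2$ and $N=3$. For $N=2$
it is the whole interval $1<p\leq1+4/N$ in Wei's theorem for $r=2$. We
do not decide whether the criterion persists for $p>(N+1)/(N-1)$, nor
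which values of $\gamma$ are stable when $r<N(p-1)/2$.

The proof writes the characteristic function of~\eqref{eq:nlep} in
terms of the Laplace transform of a kernel. Sign properties of $w$ give
monotonicity properties of this kernel, and trigonometric inequalities
then keep the eigenvalues off the imaginary axis. No numerical
information about $w$ is used. The last section applies the result to
the shadow Gierer--Meinhardt system with positive inhibitor time
constant.

We write $\rho=|x|$, use primes for derivatives of functions of one
variable, and set
$$
\ip{f_1}{f_2}:=\int_{\R^N}f_1f_2,
\quad
M_r:=\int_{\R^N}w^r,
\quad
\E_rf:=\frac1{M_r}\int_{\R^N}fw^r,
\quad
\E:=\E_2.
$$

\section{Proof of the main result}

\begin{proof}
Put
$$
\delta:=p-1,
\quad
\beta:=\frac{p+1}2,
\quad
\theta:=\frac{N\delta}{2(p+1)}.
$$
Condition~\eqref{eq:range} is equivalent to $(N-1)\delta\leq2$, and
also to $\theta\leq1/2$. It implies $p\leq3$ and
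$N\delta\leq2\beta\leq4$.

\subsubsection*{The ground state}
We use the following standard facts; see~\cite{K89,CGNT07}. The
function $w$ is smooth, $w'<0$ for $\rho>0$, and $w'/w\to-1$ at
infinity. It minimises
$(\|\nabla f\|_2^2+\|f\|_2^2)/\|f\|_{p+1}^2$. The operator $L$ has a
simple eigenvalue $\mu>0$ with a positive radial eigenfunction $\Phi$,
for which $\Phi'/\Phi$ is bounded. The kernel of $L$ is spanned by the
$\partial_jw$, and the rest of its spectrum lies in $(-\infty,-c]$ for
some $c>0$.

Set
$$
V:=w^\delta,
\quad
X:=\frac V{V(0)},
\quad
\xi:=-\frac{w'}w,
\quad
z:=-\frac{\Phi'}{\xi\Phi},
\quad
h:=\frac w\delta+\frac{\rho w'}2.
$$
For real $b$, differentiation gives
\begin{gather}
Lw^b=\Lambda_bw^b,
\quad
\Lambda_b:=b-1+(p-b)V+b(b-1)\xi^2,
\label{eq:Lb}\\
\Phi\,(w^b/\Phi)'=\xi(z-b)w^b.
\label{eq:ratio}
\end{gather}
In particular, $Lw=\delta w^p$. Moreover,
\begin{equation}\label{eq:h}
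Lh=w,
\quad
\ip{w^{r-1}}h=\Bigl(\frac1\delta-\frac N{2r}\Bigr)M_r.
\end{equation}
The Pohozaev identities take the form
\begin{equation}\label{eq:poho}
\E V=\frac1{1-\theta}\leq2,
\quad
\E\xi^2=\frac\theta{1-\theta}\leq1.
\end{equation}
Since $\Phi(L-\mu)f=\operatorname{div}(\Phi^2\nabla(f/\Phi))$,
integration by parts and~\eqref{eq:ratio} give
\begin{equation}\label{eq:form}
\ip{w^b}{(\mu-L)w}=\int\xi^2(z-b)(z-1)w^{b+1},
\quad
b\geq1.
\end{equation}

Two lemmas are needed. They are proved in Sections~\ref{sec:shape}
and~\ref{sec:trig}. We say that a radial function is \emph{of type
$(+,-,+)$} if $(0,\infty)$ splits into three consecutive, possibly
empty, intervals on which it is respectively non-negative, non-positive
and non-negative. The types $(+,-)$ and $(-,+)$ are defined in the same
way.

\begin{lemma}\label{lem:shape}
Under condition~\eqref{eq:range}, the following statements hold.
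\begin{enumerate}
\item[(i)] $\beta\leq z\leq p$.
\item[(ii)] $(\mu-L)Lw$ is of type $(+,-)$, and $(\mu^2-L^2)w$ is of
type $(+,-,+)$.
\item[(iii)] $\delta\,\E V<\mu\leq\frac32\delta\,\E V$,\quad
$\E[V\xi^2]\leq\E V\,\E\xi^2$,\quad and\quad $\E X^{1/2}\geq\frac12$.
\item[(iv)] $z'\leq\xi(z-1)^2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:trig}
Let $\mu,\omega>0$, and put
$$
I(k):=\int_0^\infty k(t)(\mu\cos\omega t+\omega\sin\omega t)\,dt.
$$
There is a $\sigma\in(0,1]$ such that, for every non-negative,
non-increasing and integrable $k\in C^1[0,\infty)$,
\begin{equation}\label{eq:trig}
-\frac\mu4\int_0^\infty k
\leq I(k)\leq
(1-\sigma)\mu\int_0^\infty k+3\sigma k(0).
\end{equation}
\end{lemma}

\subsubsection*{Scalar formulation}
Let
$$
v(t):=e^{tL}(\mu-L)w.
$$
The initial values of $v$ and $v_t$ are radial, orthogonal to $\Phi$
and, by~\eqref{eq:Lb}, bounded by a multiple of $w$. Hence $v$ and
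$v_t$ decay exponentially in $L^2$, and also in $L^\infty$ by parabolic
smoothing. Let $0<\eta<1$. Since $\Lambda_{1-\eta}$ tends to
$(1-\eta)^2-1<0$, the function $e^{-ct}w^{1-\eta}$ is a supersolution
outside a large ball if $c>0$ is small. The comparison principle gives
\begin{equation}\label{eq:decay}
|v|+|v_t|\leq Ce^{-ct}w^{1-\eta},
\end{equation}
with $C,c>0$ depending on $\eta$.

By a \emph{weight} we mean a real linear combination $\psi$ of powers
$w^b$ with $b>-1$. For a weight $\psi$, define
$$
k_\psi(t):=\ip\psi{v(t)}.
$$
By~\eqref{eq:decay} with $\eta$ small, $k_\psi$ is of class $C^1$, and
$k_\psi$ and $k_\psi'$ decay exponentially. For
$\operatorname{Re}\lambda\geq0$ and $\lambda\neq\mu$, the unique radial
solution in $H^2$ of $(L-\lambda)R_\lambda=w$ is
\begin{equation}\label{eq:R}
R_\lambda=\frac1{\mu-\lambda}
\Bigl(w-\int_0^\infty e^{-\lambda t}v(t)\,dt\Bigr).
\end{equation}
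Since $R_0=h$, we have
\begin{equation}\label{eq:moments}
k_\psi(0)=\mu\ip\psi w-\delta\ip\psi{w^p},
\quad
\int_0^\infty k_\psi=\ip\psi w-\mu\ip\psi h.
\end{equation}

Let $\phi$ solve~\eqref{eq:nlep} with $\operatorname{Re}\lambda\geq0$.
Its spherical mean also solves~\eqref{eq:nlep}. The remainder is
annihilated by $L-\lambda$ and is orthogonal to $\Phi$, so it is a
combination of the $\partial_jw$. It therefore suffices to consider
radial $\phi\neq0$.

If $\ip{w^{r-1}}\phi$ were zero, then $\phi$ would be a multiple of
$\Phi>0$, which is absurd. Pairing~\eqref{eq:nlep} with $\Phi$ now
shows that $\lambda\neq\mu$. Thus $\phi$ is a multiple of
$(L-\lambda)^{-1}Lw=w+\lambda R_\lambda$. Consequently, the radial
eigenvalues in the closed right half-plane are exactly the roots
$\lambda\neq\mu$ of
\begin{equation}\label{eq:char}
\gamma F(\lambda)=1,
\quad
F(\lambda):=1+\frac\lambda{M_r}\ip{w^{r-1}}{R_\lambda}.
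\end{equation}

By~\eqref{eq:h}, $F(0)=1$ and $F'(0)=1/\delta-N/(2r)$. If
$r<N\delta/2$, then~\eqref{eq:char} has a small positive root for every
$\gamma>1$ close to $1$. This proves the instability statement.

From now on, let $r\geq N\delta/2$, so that $\ip{w^{r-1}}h\geq0$. Fix
$\omega>0$ and put
\begin{equation}\label{eq:J}
J(\psi):=(\mu^2+\omega^2)\operatorname{Re}\ip\psi{R_{i\omega}}
=\mu\ip\psi w-I(k_\psi),
\end{equation}
where the second expression comes from~\eqref{eq:R}. The main task is
to prove that
\begin{equation}\label{eq:goal}
J(w^{r-1})>0.
\end{equation}

\subsubsection*{Monotonicity of the kernel}
The semigroup $e^{tL}$ preserves each of the three types. Indeed, the
heat kernel on radial functions is totally positive~\cite{KM59}. It
therefore does not increase the number of sign changes, and it keeps
the order of the signs when that number is
unchanged~\cite[Chapter~5]{Ka68}. Multiplication by a positive function
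also preserves types, and each type is closed in $L^2$. The assertion
follows from the Trotter product formula.

Now $v(0)=(\mu-\delta V)w$ is of type $(-,+)$. With
Lemma~\ref{lem:shape}(ii), we find that for all $t\geq0$ the functions
$$
v,\quad v_t,\quad \mu v+v_t
$$
are of types $(-,+)$, $(+,-)$ and $(+,-,+)$, respectively. All three
are orthogonal to $\Phi$.

Suppose that $\psi/\Phi$ is non-decreasing, and let $f$ be of type
$(+,-)$ and orthogonal to $\Phi$. Then $\ip\psi f\leq0$, as one sees by
subtracting from $\psi$ the multiple of $\Phi$ that agrees with it
where $f$ changes sign. Hence
\begin{equation}\label{eq:mono}
\psi/\Phi\text{ non-decreasing}
\quad\Longrightarrow\quad
k_\psi\geq0\ \text{ and }\ k_\psi'\leq0.
\end{equation}

\subsubsection*{The range $r\leq2$}
Let $\psi=w^b$, where $b=r-1\in(-1,1]$, and set
$m_\psi:=\mu k_\psi+k_\psi'$. Integration by parts in~\eqref{eq:J},
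together with~\eqref{eq:moments}, gives
$$
J(\psi)=\mu^2\ip\psi h+\int_0^\infty m_\psi(t)(1-\cos\omega t)\,dt.
$$
It is thus enough to show that $m_\psi>0$.

Consider first $\psi=w$. By~\eqref{eq:form} and
Lemma~\ref{lem:shape}(i),
$$
\begin{aligned}
k_w(0)&=M_2\,\E[\xi^2(z-1)^2]\geq\frac{\delta^2}4M_2\,\E\xi^2,
\\[5pt]
-k_w'(0)&=\delta M_2\,\E[V\xi^2(p-z)(z-1)]
\leq\frac{\delta^3}4M_2\,\E[V\xi^2].
\end{aligned}
$$
Lemma~\ref{lem:shape}(iii) then gives
$-k_w'(0)/k_w(0)\leq\delta\,\E V<\mu$. By the spectral theorem, $k_w$
is the Laplace transform of a positive measure. It is therefore
positive and log-convex, so $k_w'/k_w$ is non-decreasing. Hence
$m_w>0$ on $[0,\infty)$.

For general $b$, note that $w/\Phi$ is strictly increasing.
By~\eqref{eq:ratio}, the derivative of $\psi/\Phi$ with respect to
$w/\Phi$ is $w^{b-1}(z-b)/(z-1)>0$. Its logarithmic derivative in
$\rho$ equals
$$
(1-b)\Bigl(\xi-\frac{z'}{(z-b)(z-1)}\Bigr),
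$$
which is non-negative by Lemma~\ref{lem:shape}(iv). Thus $\psi/\Phi$ is
a strictly increasing convex function of $w/\Phi$.

Fix $t$ and let $f=\mu v(t)+v_t(t)$. Since $\ip wf=m_w(t)>0$, the
function $f$ is not of type $(+,-)$. There are therefore
$0\leq\rho_1<\rho_2<\infty$ such that $f\leq0$ on $(\rho_1,\rho_2)$ and
$f\geq0$ outside $[\rho_1,\rho_2]$. Choose $c_1>0$ and $c_2$ so that
$\psi-c_1w-c_2\Phi$ vanishes at $\rho_1$ and $\rho_2$. By convexity,
its product with $f$ is non-negative. It follows that
$$
m_\psi(t)=\ip\psi f\geq c_1m_w(t)>0.
$$

\subsubsection*{The range $2<r\leq\beta+1$}
Let $\psi=w^{r-1}$. By~\eqref{eq:ratio} and Lemma~\ref{lem:shape}(i),
$\psi/\Phi$ is non-decreasing. In view of~\eqref{eq:mono}, the upper
bound in~\eqref{eq:trig} applies to $k_\psi$.
Using~\eqref{eq:moments}, we obtain
$$
J(\psi)\geq(1-\sigma)\mu^2\ip\psi h
+\sigma M_r\,(3\delta\,\E_rV-2\mu).
$$
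Both $V$ and $w^{r-2}$ are strictly decreasing, so $\E_rV>\E V$. The
last term is then positive by Lemma~\ref{lem:shape}(iii),
and~\eqref{eq:goal} follows. In particular, $J(w^\beta)>0$.

\subsubsection*{The range $r\geq p+1$}
For any weight with $\psi/\Phi$ non-increasing, the lower bound
in~\eqref{eq:trig} applies to $-k_\psi$ and gives
\begin{equation}\label{eq:dec}
J(\psi)\geq\frac\mu4\bigl(5\ip\psi w-\mu\ip\psi h\bigr).
\end{equation}
For $r\geq p+1$ we may take $\psi=w^{r-1}$, because $z\leq p$.
Lemma~\ref{lem:shape}(iii) and~\eqref{eq:poho} give
\begin{equation}\label{eq:mu}
\frac\mu\delta\leq\frac3{2(1-\theta)}\leq3.
\end{equation}
Thus $\mu\ip\psi h<3M_r$ by~\eqref{eq:h}, and~\eqref{eq:goal} follows.

\subsubsection*{The range $\beta+1<r<p+1$}
Write $r=\beta+1+a\delta$ with $0<a<1/2$. Up to a positive factor,
$w^{r-1}$ equals
$$
w^\beta X^a=(1-2a)w^\beta+\psi,
\quad
\psi:=w^\beta(X^a-1+2a).
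$$
As $J$ is linear and $J(w^\beta)>0$, it suffices to show that
$J(\psi)\geq0$. By~\eqref{eq:ratio},
$$
\Phi\,(\psi/\Phi)'
=\xi w^\beta\bigl[X^a(z-\beta-a\delta)-(1-2a)(z-\beta)\bigr].
$$
Since $0\leq z-\beta\leq\delta/2$, the number $(1-2a)(z-\beta)$ is
non-negative and is at least $z-\beta-a\delta$. Since also
$0<X^a\leq1$, the bracket is non-positive. Hence~\eqref{eq:dec} applies
to $\psi$.

Put $A:=\E_{\beta+1}X^a\leq1$ and $A_1:=A-1+2a$. Jensen's inequality
and Lemma~\ref{lem:shape}(iii) yield
$$
A\geq\bigl(\E_{\beta+1}X^{-1/2}\bigr)^{-2a}
=\bigl(\E X^{1/2}\bigr)^{2a}\geq4^{-a}\geq1-\frac{3a}2,
$$
so $A_1\geq a/2$. We have $\ip\psi w=A_1M_{\beta+1}$, and~\eqref{eq:h}
gives
$$
\frac{\delta\ip\psi h}{M_{\beta+1}}
=A_1\Bigl(1-\frac{N\delta}{p+3}\Bigr)
+\frac{aAN\delta^2}{2r(\beta+1)}
\leq(1-\theta)A_1+\frac{4a}9.
$$
Here we used $N\delta^2\leq4\beta(\beta-1)$, $r>\beta+1$ and
$\beta\leq2$. By~\eqref{eq:mu},
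$$
\frac{5\ip\psi w-\mu\ip\psi h}{M_{\beta+1}}
\geq\frac72A_1-\frac{4a}3\geq\frac{7a}4-\frac{4a}3>0.
$$
This establishes~\eqref{eq:goal} for all $r\geq N\delta/2$.

\subsubsection*{Counting the roots}
Let $k=k_{w^{r-1}}$. Equation~\eqref{eq:R} and an integration by parts
give
\begin{equation}\label{eq:F}
(\mu-\lambda)F(\lambda)
=\mu-\frac1{M_r}\Bigl(k(0)+\int_0^\infty e^{-\lambda t}k'(t)\,dt\Bigr).
\end{equation}
The right-hand side is bounded and analytic for
$\operatorname{Re}\lambda\geq0$. Hence $F(\lambda)\to0$ as
$|\lambda|\to\infty$ in this half-plane, and
$$
Z(\lambda):=\frac{\mu-\lambda}{1+\lambda}\,
\bigl(\gamma F(\lambda)-1\bigr)
$$
is analytic there and tends to $1$.

By~\eqref{eq:goal}, $\operatorname{Im}F(i\omega)>0$ for every
$\omega>0$. Let $\gamma>1$. As $\omega$ runs from $0$ to $\infty$, the
point $\gamma F(i\omega)-1$ moves from $\gamma-1>0$ to $-1$ within the
open upper half-plane, so its argument gains $\pi$. The argument of
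$(\mu-i\omega)/(1+i\omega)$ loses $\pi$. By conjugate symmetry, $Z$ has
no zero on the imaginary axis and its argument has no net change along
it. The argument principle shows that $Z$ has no zero with
$\operatorname{Re}\lambda\geq0$. Thus~\eqref{eq:char} has no root
there, and~\eqref{eq:nlep} is stable.
\end{proof}

\section{Proof of Lemma~\ref{lem:shape}}\label{sec:shape}

\begin{proof}
The following observation is used several times.
\begin{itemize}
\item[$(*)$] If $f>0$ on an open interval and $f$ tends to zero at both
ends, then $f'$ is not the product of a positive function and a
non-decreasing function on that interval.
\end{itemize}
Indeed, $f'$ is positive at some point and negative at a later one.

\subsubsection*{Bounds for $\xi'$}
Put
$$
u:=\frac\xi\rho,
\quad
P:=u-\xi',
\quad
D:=\frac{\delta V}{p+1}-\xi',
\quad
B:=\delta V-2\xi'=\frac{\delta^2V}{p+1}+2D.
$$
Then $V'=-\delta V\xi$ and $u'=-P/\rho$. The equation for $w$ gives
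\begin{equation}\label{eq:riccati}
\xi'=\xi^2-(N-1)u+V-1,
\end{equation}
and hence
\begin{equation}\label{eq:second}
\xi''=\frac{N-1}\rho P-\xi B,
\quad
P'+\frac N\rho P=\xi B.
\end{equation}
The functions $u$, $\xi'$, $P$ and $D$ are smooth at the origin and
tend to zero at infinity. From~\eqref{eq:riccati} and~\eqref{eq:second}
we obtain
\begin{align}
(\rho^Nw^2P)'&=\rho^Nw^2\xi\,(\delta V-2u),
\label{eq:P1}\\
\bigl(\rho^Nw^2(P-\tfrac\delta2\xi^2)\bigr)'
&=\rho^Nw^2\xi\,\bigl(\delta-(p+1)(1-\theta)u\bigr),
\label{eq:P2}\\
(w^2D)'&=-(N-1)w^2P/\rho.
\label{eq:D}
\end{align}

On an interval where $P<0$, the function $2u-\delta V$ increases.
By~\eqref{eq:P1} and $(*)$, applied to $-\rho^Nw^2P$, the set $\{P<0\}$
has no component. Thus $P\geq0$ and $u$ is non-increasing.
Now~\eqref{eq:P2} and $(*)$ give $P\leq\delta\xi^2/2$, that is,
$P/\rho\leq\delta u\xi/2$. Integrate~\eqref{eq:D} from $\rho$ to
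infinity, using the monotonicity of $u$ and $w^2\xi=-(w^2)'/2$.
Altogether,
\begin{equation}\label{eq:PD}
0\leq P\leq\frac\delta2\xi^2,
\quad
0\leq D\leq\frac{(N-1)\delta}4u\leq\frac u2,
\quad
B>0.
\end{equation}

\subsubsection*{The shape of $\xi$}
We claim that $\xi'$ and $\xi''$ are never both positive.
Differentiating~\eqref{eq:second} gives
\begin{equation}\label{eq:third}
(\rho^{N+1}w^2\xi'')'=\rho^{N+1}w^2VH,
\quad
H:=\delta^2\xi^2-\frac BV(\xi'+2u).
\end{equation}
Suppose that $(\rho_1,\rho_2)$ is a component of
$\{\xi'>0,\ \xi''>0\}$. Since $\xi'\to0$, we have $\rho_2<\infty$ and
$\xi''(\rho_2)=0$. On this interval,~\eqref{eq:second}
and~\eqref{eq:PD} give $B<(N-1)\delta u/2\leq u$. Therefore
$$
\begin{aligned}
V\Bigl(\frac BV(\xi'+2u)\Bigr)'
&=-2(\xi''+\delta\xi\xi')(\xi'+2u)+B\Bigl(\xi''-\frac{2P}\rho\Bigr)
\\[5pt]
&\leq(B-4u)\xi''<0,
\end{aligned}
$$
and $H$ is increasing. If $\rho_1=0$ or $\xi''(\rho_1)=0$,
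then~\eqref{eq:third} contradicts $(*)$. Otherwise $\xi'(\rho_1)=0$. At
that point $u=P\leq\delta\xi^2/2$ and $B=\delta V$, so
$H(\rho_1)\geq0$. Then $\rho^{N+1}w^2\xi''$ increases on
$(\rho_1,\rho_2)$, contrary to $\xi''(\rho_2)=0$. This proves the
claim.

It follows that $\xi'$ is non-increasing on every component of
$\{\xi'>0\}$, so such a component must begin at the origin. Hence there
is a $\rho_*\in(0,\infty]$ such that $\xi$ is increasing and concave on
$(0,\rho_*)$ and non-increasing on $(\rho_*,\infty)$. On the latter
interval $\xi\geq1$, because $\xi\to1$. Consequently,
\begin{equation}\label{eq:level}
\xi^2-c\ \text{ is of type $(-,+)$ for every }c\leq1.
\end{equation}

\subsubsection*{Monotonicity of $D$}
Let $g:=P/(\rho\xi)$ and $K:=2D-(N-1)g$. Both are smooth at the origin.
By~\eqref{eq:PD},
\begin{equation}\label{eq:g}
0\leq g\leq\frac{\delta u}2,
\quad
\rho^2g=1-\frac{\xi'}u\leq1+\frac Du\leq\frac32.
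\end{equation}
Equations~\eqref{eq:D} and~\eqref{eq:second} give
$$
D'=\xi K,
\quad
K'=2\xi K-(N-1)g',
\quad
\rho g'=K+V\Bigl(\frac{\delta^2}{p+1}-G\Bigr),
$$
where $G:=g(3-\rho^2g)/V$.

Suppose that $(\rho_1,\rho_2)$ is a component of $\{K>0\}$. There $D$
is non-negative and increasing, so $\rho_2<\infty$. At $\rho_2$ we have
$K=0$ and $K'\leq0$, whence $g'\geq0$. If $\rho_1>0$, then likewise
$K=0$ and $g'\leq0$ at $\rho_1$. If $\rho_1=0$, then $K\geq0$ and
$\rho g'=0$ there. In either case,
\begin{equation}\label{eq:G}
G(\rho_1)\geq\frac{\delta^2}{p+1}\geq G(\rho_2).
\end{equation}
Write $g_j=g(\rho_j)$. Since
$(N-1)g_1\leq2D(\rho_1)<2D(\rho_2)=(N-1)g_2$, we have $g_1<g_2$.
By~\eqref{eq:g} at $\rho_2$, the inequalities $2g_1\leq\delta u$ and
$\rho^2g_1\leq3/2$ hold on $[\rho_1,\rho_2]$. On this interval,
therefore,
$$
\Bigl(\frac{3-\rho^2g_1}V\Bigr)'
=\frac\rho V\bigl(\delta u(3-\rho^2g_1)-2g_1\bigr)\geq0.
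$$
As $y\mapsto y(3-\rho_2^2y)$ is strictly increasing on $[0,g_2]$, we
obtain
$$
G(\rho_1)\leq\frac{g_1(3-\rho_2^2g_1)}{V(\rho_2)}<G(\rho_2),
$$
contrary to~\eqref{eq:G}. Hence $D$ is non-increasing.
By~\eqref{eq:riccati}, $(V(0)-1)/N=\xi'(0)=u(0)>0$. Since
$\delta/(p+1)\leq1/N$, it follows that
\begin{equation}\label{eq:D0}
D\leq D(0)=\frac{\delta V(0)}{p+1}-\frac{V(0)-1}N
\leq\frac\delta{p+1}<\frac\delta2.
\end{equation}

\subsubsection*{Parts \textup{(i)} and \textup{(ii)}}
We first bound $\mu$ by the usual scaling argument for Keller's
inequality~\cite{Ke61}. The minimising property of $w$ says that
$\|w\|_{p+1}^\delta\|f\|_{p+1}^2\leq\|\nabla f\|_2^2+\|f\|_2^2$.
Apply this to $f(\cdot/p)$, and use H\"older's inequality and
$2-2\theta\geq1$. The result is
$$
p\int Vf^2\leq p^{2-2\theta}\|w\|_{p+1}^\delta\|f\|_{p+1}^2
\leq\|\nabla f\|_2^2+p^2\|f\|_2^2.
$$
Hence $\mu\leq p^2-1=\delta(1+p)$. Since
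$\Lambda_p=\delta(1+p\xi^2)$, it follows from~\eqref{eq:level} that
$(\mu-L)Lw=\delta(\mu-\Lambda_p)w^p$ is of type $(+,-)$.

Next, $L^2w=Qw$, where
$$
Q=\delta^2V(1+p\xi^2),
\quad
Q'=\delta^2V\xi\,(2p\xi'-\delta-\delta p\xi^2).
$$
The last factor decreases on $(0,\rho_*)$ and is negative beyond
$\rho_*$. Thus $Q'$ is of type $(+,-)$, and $\mu^2-Q$ is of type
$(+,-,+)$. This proves~(ii).

For $b\geq1$ we have
$$
\rho^{N-1}\Phi\,\xi(z-b)w^b
=\int_0^\rho(\Lambda_b-\mu)w^b\Phi\,y^{N-1}\,dy,
$$
and the integral over $(0,\infty)$ is zero. For $b=p$ the integrand is
of type $(-,+)$, so $z\leq p$. For $b=\beta$ it is of type $(+,-)$,
because $\Lambda_\beta'=-\delta\beta\xi D\leq0$. Hence $z\geq\beta$,
which proves~(i).

\subsubsection*{Part \textup{(iii)}}
By~\eqref{eq:poho} and~\eqref{eq:level}, $\xi^2-\E\xi^2$ is of type
$(-,+)$. It has mean zero and $V$ is decreasing, so
$\E[V\xi^2]\leq\E V\,\E\xi^2$.

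Let $Y=X^{-1/2}$. Then $Y'/\rho=\delta uY/2$, and
$(uY)'=(\delta\xi^2/2-P)Y/\rho\geq0$. Hence $Y-1\leq\rho Y'/2$, which
means that $1-X^{1/2}\leq\delta\rho\xi/4$. Since $\E[\rho\xi]=N/2$, we
obtain $\E X^{1/2}\geq1-N\delta/8\geq1/2$.

By~\eqref{eq:form},~\eqref{eq:poho} and~(i),
$$
0<\mu-\delta\,\E V=\E[\xi^2(z-1)^2]\leq\delta^2\theta\,\E V.
$$
For $N\geq3$ we have $\delta\theta\leq1/2$, and the bounds on $\mu$
follow.

It remains to prove the upper bound for $N=2$. Then $\E V=\beta$ and
$\E\xi^2=\delta/2$. Put $S:=\E V^2-\beta$. Testing the equation for $w$
against $w^p$ gives $\E[V\xi^2]=S/p$. By~\eqref{eq:riccati},
$$
(\rho w^2\xi^3)'=\rho w^2\xi^2\bigl(2(V-1)-P\bigr),
$$
so $\E[\xi^2P]=2S/p-\delta$. The functions
$$
w''+w'/\rho=(1-V)w,
\quad
w''-w'/\rho=(\xi^2+P)w
$$
have the same norm in $L^2(\R^2)$, since
$\int_0^\infty w'w''\,d\rho=0$. Thus
$$
S-\frac\delta2=\E(V-1)^2=\E(\xi^2+P)^2
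\geq4\,\E[\xi^2P]=\frac{8S}p-4\delta.
$$
As $p\leq3$, this gives $S\leq7\delta p/10$.

The spectrum of $L$ does not meet $(0,\mu)$, so
$\mu\ip f{Lf}\leq\|Lf\|_2^2$, as in Temple's inequality. Take
$f=w+\delta h/2$, for which $Lf=\delta(V+\frac12)w$. Since
$\ip wh\geq0$, we have $\ip f{Lf}\geq\delta(\beta+1)M_2$. Therefore
$$
\mu(\beta+1)\leq\delta\bigl(S+2\beta+\tfrac14\bigr).
$$
With $\delta=2\beta-2$ and $p=2\beta-1$, the bound on $S$ yields
$$
S+2\beta+\tfrac14-\tfrac32\beta(\beta+1)
\leq\tfrac1{20}(26\beta^2-74\beta+33).
$$
This convex quadratic is negative at $\beta=1$ and $\beta=2$, and hence
on $[1,2]$. Thus $\mu\leq\frac32\delta\beta$, as required.

\subsubsection*{Part \textup{(iv)}}
The equation $L\Phi=\mu\Phi$ and~\eqref{eq:riccati} give
$$
\xi z'=z(z-1)\xi^2+(p-z)V+z-1-\mu.
$$
Consequently,
$$
\Sigma:=\xi z'-\xi^2(z-1)^2=(z-1)(\xi^2+1-V)+\delta V-\mu.
$$
Differentiating the last expression and substituting
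$z'=\Sigma/\xi+\xi(z-1)^2$, we find
$$
\Sigma'=\Bigl(z\xi+\frac{1-V}\xi\Bigr)\Sigma
+\xi\bigl((z-1)(\mu+2\xi')-\delta^2V\bigr).
$$
By~\eqref{eq:riccati} and the definition of $D$, this is the same as
$$
(\rho^{N-1}w\Phi\xi\Sigma)'
=\rho^{N-1}w\Phi\xi^2V
\Bigl[(z-1)\Bigl(\frac{2\delta}{p+1}+\frac{\mu-2D}V\Bigr)-\delta^2\Bigr].
$$
Since $\mu>\delta$, the function $\mu-2D$ is positive
by~\eqref{eq:D0}, and it is non-decreasing. On an interval where
$\Sigma>0$, the function $z$ increases, and so does the expression in
square brackets. Moreover, $\Sigma$ is bounded, so
$\rho^{N-1}w\Phi\xi\Sigma$ vanishes at the origin and at infinity.
By~$(*)$, $\Sigma\leq0$ everywhere, which is~(iv).
\end{proof}

\section{Proof of Lemma~\ref{lem:trig}}\label{sec:trig}

Splitting a monotone function into steps is a classical way of
estimating its trigonometric transforms. For the upper bound, we add a
frequency-dependent multiple of a linear side condition before
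estimating each step. Castillo~\cite[Section~3]{C26} uses this device
for finite trigonometric sums with monotone coefficients.

\begin{proof}
We have
$$
k(t)=\int_0^\infty\mathbf 1_{[0,T]}(t)\,|k'(T)|\,dT,
$$
and both inequalities in~\eqref{eq:trig} are linear in $k$. By Fubini's
theorem, it suffices to prove them for $k=\mathbf 1_{[0,T]}$, with
$\sigma$ independent of $T$. Put $x=\omega T$ and $\Omega=\omega/\mu$.
Then
$$
I(k)=\frac{\sin x}\Omega+1-\cos x,
\quad
\mu\int_0^\infty k=\frac x\Omega.
$$

The lower bound follows from $\sin x\geq-x/4$. This inequality is clear
for $x\leq\pi$ and for $x\geq4$. For $\pi\leq x\leq4$, it follows from
$\sin x\geq\pi-x$.

The upper bound is equivalent to
\begin{equation}\label{eq:step}
x-\sin x-\Omega(1-\cos x)\geq\sigma(x-3\Omega),
\quad
x\geq0.
\end{equation}
If $\Omega\geq1/\sqrt3$, take $\sigma=1$. Then~\eqref{eq:step} holds
because
$$
\sin x-\Omega\cos x\leq\sqrt{1+\Omega^2}\leq2\Omega.
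$$

If $\Omega<1/\sqrt3$, take $\sigma=(1-\cos3\Omega)/3$. Since
$3\Omega<\sqrt3<\pi/2+1/5$, we have $0<\sigma<2/5$. Integrating
$$
\frac d{dx}\Bigl(x-\frac{3\sin x}{2+\cos x}\Bigr)
=\frac{(1-\cos x)^2}{(2+\cos x)^2}
$$
gives the Cusa--Huygens inequality $x-\sin x\geq x(1-\cos x)/3$. For
$0\leq x\leq\pi$, the left-hand side of~\eqref{eq:step} is therefore at
least
$$
\frac{1-\cos x}3\,(x-3\Omega)\geq\sigma(x-3\Omega),
$$
because $1-\cos x$ increases on $[0,\pi]$. For $x\geq\pi$, we have
$$
\sin x+\Omega(1-\cos x)\leq\Omega+\sqrt{1+\Omega^2}
<\sqrt3<\frac{3\pi}5<(1-\sigma)x,
$$
which again gives~\eqref{eq:step}.
\end{proof}

\section{Application to the shadow Gierer--Meinhardt system}

On a bounded domain $U\subset\R^N$, with Neumann boundary conditions,
the shadow system for an activator $\mathcal A(x,t)$ and an inhibitor
$\mathcal H(t)$ is
$$
\mathcal A_t=\varepsilon^2\Delta\mathcal A-\mathcal A
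+\frac{\mathcal A^p}{\mathcal H^q},
\quad
\tau\mathcal H_t=-\mathcal H
+\frac1{|U|\,\mathcal H^s}\int_U\mathcal A^r.
$$
The usual assumptions are $q>0$, $s\geq0$ and
$$
\gamma:=\frac{qr}{(p-1)(s+1)}>1.
$$
As $\varepsilon\to0$, linearisation at a single spike leads to the
limiting problem~\cite{WaW03,WW14}
\begin{equation}\label{eq:shadow}
L\phi-\frac{qr}{s+1+\tau\lambda}\,
\frac{\int w^{r-1}\phi}{\int w^r}\,w^p=\lambda\phi.
\end{equation}
We define its stability as for~\eqref{eq:nlep}.

\begin{corollary}[Oscillatory loss of stability]\label{cor:shadow}
Suppose that
$$
N\geq2,
\quad
1<p\leq\frac{N+1}{N-1},
\quad
r\geq\frac{N(p-1)}2,
\quad
\gamma>1.
$$
Then there is a $\tau_0\in(0,\infty)$ such that~\eqref{eq:shadow} is
stable for $0\leq\tau<\tau_0$ and has a pair of non-zero purely
imaginary eigenvalues for $\tau=\tau_0$.
\end{corollary}

\begin{proof}
The argument leading to~\eqref{eq:char} shows that~\eqref{eq:shadow}
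fails to be stable exactly when
\begin{equation}\label{eq:tau}
\gamma F(\lambda)=1+\frac{\tau\lambda}{s+1}
\end{equation}
has a root with $\operatorname{Re}\lambda\geq0$. Let $\mathcal T$ be
the set of $\tau\geq0$ for which this happens.

Every such root satisfies $|F(\lambda)|\geq1/\gamma$, so
by~\eqref{eq:F} the roots are bounded uniformly in $\tau$. At
$\lambda=\mu$, the expression in parentheses in~\eqref{eq:R} is the
projection of $w$ onto $\Phi$, which is positive. Hence $F$ has a pole
at $\mu$, and the roots stay away from $\mu$ for bounded $\tau$. It
follows that $\mathcal T$ is closed.

For large $\tau$, the two sides of~\eqref{eq:tau} cross between
$\lambda=0$ and $\lambda=\mu/2$, so $\mathcal T$ is not empty.
Theorem~\ref{thm:main} gives $0\notin\mathcal T$. Thus
$\tau_0:=\min\mathcal T$ is positive. By Rouch\'e's theorem, a root in
the open right half-plane at $\tau_0$ would persist for slightly
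smaller $\tau$, which is impossible. There is therefore a root on the
imaginary axis. It is not zero, since $\gamma F(0)>1$, and its
conjugate is also a root.
\end{proof}

Continuation in $\tau$ is a known way of producing imaginary
eigenvalues for spike problems; see Dancer~\cite{D01} and Ward and
Wei~\cite{WaW03}. It requires stability at $\tau=0$, which
Theorem~\ref{thm:main} supplies for every $r\geq N(p-1)/2$ and all
admissible $q$ and $s$ when $p$ satisfies~\eqref{eq:range}.

\end{document}
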